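# A short proof of the Ebert–Rouquier theorem on higher tensor products and Webster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Rouquier proved that the tensor product of the vector and regular 2-representations of $\mathfrak{sl}_2^+$ is modelled by one of Webster's tensor product categories. We give a short direct proof, including the graded and derived statements. We show that the morphism spaces on both sides are the same subspace of a nil Hecke algebra, cut out by one divisibility condition. The proof uses no Grothendieck groups, no dimension counts and no prior theorem about Webster algebras.

## 1. Introduction

Rouquier [R2] defines a tensor product of 2-representations and conjectures that it recovers Webster's categories [W]. McMillan [M] used a tilting object to construct an abelian model for the product of the vector 2-representation of $\mathfrak{sl}_2^+$ with a suitable second 2-representation. When the second factor is the regular 2-representation, Ebert and Rouquier constructed a tilting family of complexes $Y_{n,m}$ and proved that these complexes form a Webster category [ER, Theorems 5.12, 6.2 and 6.5].

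Theirs is the only proof I know of. It has three main steps.

1. Five lemmas of Hecke algebra calculations are followed by the construction of explicit quasi-isomorphisms $Y_{n+1,0}\to E(Y_{n,0})$ and a check of their equivariance [ER, §§5.1–5.2].
2. Faithfulness of the comparison functor is deduced from [W, Proposition 4.16].
3. Fullness is proved by comparing graded dimensions. This uses $U_q(\mathfrak{sl}_2)$, a limit of Shapovalov forms, and Webster's computation of the Grothendieck group with its bilinear form [W, Proposition 4.39]. The ungraded theorem is then deduced from the graded one.

**What is new.** The theorem is Ebert and Rouquier's. The contribution here is a simpler proof, based on a closed formula for the morphisms. Let $H_r$ be the nil Hecke algebra over $k[y]$, and put $z_i=x_i-y$. For $0\le m,m'\le r$ define

$$
q_m=z_{m+1}\cdots z_r,\qquad I(m,m')=\{a\in H_r:\ a\,q_{m'}\in q_mH_r\}. \tag{1}
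$$

We show that the morphism spaces of both categories are the spaces $I(m,m')$.

On Webster's side this is one leading-term argument (§3). On the tensor product side (§4), we observe that $E$ carries one of the two projective generators to the corresponding generator in the next weight. It follows that all the relevant objects are two-term complexes, determined by the quotient maps $H_r\to H_r/H_rq_m$. This replaces step 1, and the equality of the two morphism spaces replaces steps 2 and 3.

The idea of mapping both categories to nil Hecke algebras comes from [ER], as does the generation argument in §5. The straightening of diagrams in §3 is the standard one of [KL, W]. These arguments are given in full. From [ER] we take only the setting, recalled in §2.

## 2. Setting and statement

### 2.1. Nil Hecke algebras

Fix a field $k$. Let $H_r$ be the $k[y]$-algebra generated by commuting elements $x_1,\dots,x_r$ and by $\tau_1,\dots,\tau_{r-1}$. The relations are $\tau_i^2=0$, the braid relations, $\tau_ix_j=x_j\tau_i$ for $j\ne i,i+1$, and

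$$\tau_ix_i-x_{i+1}\tau_i=1=x_i\tau_i-\tau_ix_{i+1}.$$

This algebra is written $H_r[y]$ in [ER]. The $z_i=x_i-y$ satisfy the same relations as the $x_i$. Put $\mathrm{Pol}_r=k[y,z_1,\dots,z_r]$ and $\bar H_r=H_r/H_rz_r$.

We use the following standard facts; see [R1, §2] or [KL, §2].

**(H1)** The elements $\tau_w$, for $w\in\mathfrak S_r$, form a basis of $H_r$ as a left and as a right $\mathrm{Pol}_r$-module. For $f\in \mathrm{Pol}_r$,

$$\tau_wf=w(f)\tau_w+\text{shorter terms},$$

where *shorter terms* are $\mathrm{Pol}_r$-combinations of the $\tau_v$ with $\ell(v)<\ell(w)$. In particular the $z_i$ are not zero divisors, and $H_{r+1}$ is a free right $H_r[z_{r+1}]$-module.

**(H2)** The element $s_i=\tau_i(z_i-z_{i+1})-1$ satisfies $s_i^2=1$ and $z_is_i=s_iz_{i+1}$. The defining relations can be rewritten as

$$z_i\tau_i=\tau_iz_i-s_i,\qquad z_{i+1}\tau_i=\tau_iz_{i+1}+s_i.$$

**(H3)** $H_r$ is a matrix algebra over the polynomial ring $\mathrm{Pol}_r^{\mathfrak S_r}$. Hence it is noetherian of finite global dimension.

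### 2.2. The regular bimodule and Webster's category

Let $\mathcal U$ be the $k$-linear monoidal category generated by an object $E$ and morphisms $x:E\to E$ and $\tau:E^2\to E^2$. The relations are $\tau^2=0$, the braid relation, and

$$\tau\circ xE-Ex\circ\tau=1=xE\circ\tau-\tau\circ Ex .$$

A *bimodule* is a category with commuting left and right actions of $\mathcal U$.

The category $\mathcal A=\bigoplus_r H_r\text{-mod}$ of finitely generated modules is a bimodule. For an $H_r$-module $M$, the module $EM$ is induced along the standard inclusion $H_r\subset H_{r+1}$. The module $ME$ is induced along the embedding that raises all indices by one. Multiplication identifies $E^nH_0E^m$ with $H_{n+m}$.

We identify $a\in H_r$ with right multiplication by $a$, so that the product $aa'$ means "first $a$, then $a'$". Copies of $E$ are numbered from the right. Then $x$ on the $i$-th copy acts by $z_i$, and $\tau$ on copies $i,i+1$ acts by $-\tau_i$. The sign makes the two sets of relations agree.

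Letting $x$ act by $z_i$ rather than $x_i$ is the twist $(\Sigma_y\otimes\Sigma_y)^*$ of [ER, §6.2]. We build this twist into the actions on $\mathcal A$ and on the tensor product throughout.

Webster's category $\mathcal W$ is the bimodule generated by an object $\ast$ and morphisms $\rho:{\ast}E\to E{\ast}$ and $\lambda:E{\ast}\to{\ast}E$, with relations

$$
\begin{aligned}
&\text{(W1)}&& x{\ast}\circ\rho=\rho\circ{\ast}x,\qquad {\ast}x\circ\lambda=\lambda\circ x{\ast},\\
&\text{(W2)}&& \lambda\circ\rho={\ast}x,\qquad \rho\circ\lambda=x{\ast},\\
&\text{(W3)}&& \tau{\ast}\circ E\rho\circ\rho E=E\rho\circ\rho E\circ{\ast}\tau,\qquad
{\ast}\tau\circ\lambda E\circ E\lambda=\lambda E\circ E\lambda\circ\tau{\ast},\\
&\text{(W4)}&& \rho E\circ{\ast}\tau\circ\lambda E-E\lambda\circ\tau{\ast}\circ E\rho=1 .
\end{aligned}
$$

(In [ER] the second relation of (W3) is misprinted, with ${\ast}\tau$ and $\tau{\ast}$ exchanged.) We write $\mathcal W[y]$ for the extension of scalars to $k[y]$.

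### 2.3. The tensor product

We recall the description of Rouquier's tensor product from [ER, §4]. Its underlying abelian category is $\mathcal B=\bigoplus_{r\geq0}\mathcal B_r$. An object of $\mathcal B_r$ is a triple $(M,N,\gamma)$, where $M\in H_r\text{-mod}$, $N\in H_{r-1}\text{-mod}$, and $\gamma:N\to M$ is $H_{r-1}$-linear with $z_r\gamma=0$. For $r=0$ we take $N=0$. Morphisms are pairs of module maps compatible with $\gamma$. Put

$$P_r^+=(H_r,0,0),\qquad P_r^-=(\bar H_r,H_{r-1},\mathrm{can}),\qquad P_0^-=0 .$$

The functors $\operatorname{Hom}(P_r^+,-)$ and $\operatorname{Hom}(P_r^-,-)$ send $(M,N,\gamma)$ to $M$ and to $N$, respectively. So $P_r^+$ and $P_r^-$ are projective, and $\operatorname{Hom}(P_r^-,P_r^+)=0$.

The right action is componentwise: $(M,N,\gamma)E=(ME,NE,1\otimes\gamma)$. Thus $P_0^+E^m=P_m^+$.

The left action of $E$ sends $(M,N,\gamma)$ to the following complex in cohomological degrees $0$ and $1$:

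$$
\bigl(H_{r+1}\otimes_{H_r}M,\ H_r\otimes_{H_{r-1}}N,\ \gamma^0\bigr)\longrightarrow
\bigl(\bar H_{r+1}\otimes_{H_r}M,\ M,\ \gamma^1\bigr). \tag{2}
$$

Here $\gamma^0(a\otimes v)=az_r\tau_r\otimes\gamma(v)$ and $\gamma^1(v)=1\otimes v$. The differential is the quotient map on first components, and $a\otimes v\mapsto a\gamma(v)$ on second components. By (H1) this functor is exact. It extends to complexes by totalization, and it commutes with the right action through the multiplication isomorphisms.

Let $\Upsilon:\mathcal B\to\mathcal A$ be the exact functor $(M,N,\gamma)\mapsto M$. By (H1), the sequence

$$0\to H_{r+1}\xrightarrow{\cdot z_{r+1}}H_{r+1}\to\bar H_{r+1}\to0$$

is split exact as a sequence of right $H_r$-modules. So there is a natural quasi-isomorphism

$$
\varphi:E\Upsilon\to\Upsilon E,\qquad a\otimes v\mapsto az_{r+1}\otimes v. \tag{3}
$$

Rouquier's construction provides the left action of $x$ and $\tau$ on the derived $\infty$-category $D^b(\mathcal B)$. It makes $D^b(\mathcal B)$ a bimodule, and it makes

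$$(\Upsilon,\varphi^{-1}):D^b(\mathcal B)\to D^b(\mathcal A)$$

a morphism of bimodules. As in [ER], this is the given structure that the theorem is about. No formula for the left action of $x$ or $\tau$ is needed.

### 2.4. The theorem

For $n,m\ge0$ and $r=n+m$, define a complex in cohomological degrees $0$ and $1$ by

$$
Y_{n,m}=\Bigl[P_r^+\xrightarrow{(d_i)}\bigoplus_{m<i\le r}P_r^-\Bigr],\qquad
d_i:H_r\to\bar H_r,\quad a\mapsto a\tau_i\cdots\tau_{r-1}.
$$

This is the complex of [ER, §5.3], written in the basis $(\tau_1\cdots\tau_{j-1})_{1\le j\le n}$ of the free module denoted there by $\iota_1H_n$. Let $\mathcal T\subset D^b(\mathcal B)$ be the full subcategory on the $Y_{n,m}$. Let $\operatorname{add}\mathcal T$ be its closure under finite direct sums and summands.

The gradings are those of [ER, §6.3]:

$$\deg x=\deg y=\deg\rho=2,\qquad \deg\tau=-2,\qquad\deg\lambda=0 .$$

In $Y_{n,m}$, the generator of $P_r^+$ has degree $0$ and the generator of the copy of $P_r^-$ indexed by $i$ has degree $2(r-i)$. All maps in (2) have degree $0$. (In [ER] the left functor $E$ is also normalized by an overall shift. Such a shift is absorbed by changing $\deg\lambda$ and $\deg\rho$ by opposite amounts.)

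**Theorem** (Ebert–Rouquier).

**(a)** *There is a unique chain map $Y_{n,m}\to E^n(P_0^+E^m)$ that is the identity of $P_r^+$ in cohomological degree $0$. It is a quasi-isomorphism. Through these maps, $\mathcal T$ inherits a bimodule structure.*

**(b)** *There is a $k[y]$-linear isomorphism of bimodules $\Phi:\mathcal W[y]\to\mathcal T$ with $\Phi(E^n{\ast}E^m)=Y_{n,m}$. It sends $\lambda$ and $\rho$ to the chain maps given on $P_1^+$ by $1$ and by $x_1-y$, respectively.*

**(c)** *The maps in (a) have degree $0$, and $\Phi$ preserves degrees. Hence $\Phi$ induces an isomorphism of graded bimodules $\mathcal W[y]\text{-gr}\to\mathcal T\text{-gr}$.*

**(d)** *The inclusion of $\mathcal T$ extends to an equivalence of bimodules $K^b(\operatorname{add}\mathcal T)\to D^b(\mathcal B)$.*

In both $\mathcal W[y]$ and $\mathcal T$, there are no nonzero morphisms between objects with different values of $r=n+m$.

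## 3. Morphisms in Webster's category

Define a $k[y]$-linear morphism of bimodules $R:\mathcal W[y]\to\mathcal A$ by

$$R(E^n{\ast}E^m)=H_{n+m},\qquad R(\rho)=1,\qquad R(\lambda)=z_1 .$$

Relations (W1) and (W2) clearly hold in $\mathcal A$. Relations (W3) hold because $\tau_1$ commutes with $z_1z_2$. Relation (W4) becomes $\tau_1z_1-z_2\tau_1=1$. So $R$ is well defined.

Fix $r$ and write $X_m=E^{r-m}{\ast}E^m$.

**Proposition 1.** *$R$ maps $\operatorname{Hom}(X_m,X_{m'})$ bijectively onto $I(m,m')$.*

*Proof.* **The image lies in $I(m,m')$.** By (1) we have $I(m,m')I(m',m'')\subset I(m,m'')$, so it suffices to check generators. Polynomials commute with $q_m$, and so do the $\tau_i$ with $i\ne m$. For $\lambda:X_m\to X_{m+1}$ and $\rho:X_{m+1}\to X_m$, use $z_{m+1}q_{m+1}=q_m=q_{m+1}z_{m+1}$.

**A spanning set.** Draw a composite of generators as a diagram with $r$ black strands for the copies of $E$ and one red strand for $\ast$. Then $x$ is a dot, and $\tau,\lambda,\rho$ are crossings. Modulo diagrams with fewer crossings, the relations say that dots slide through crossings, double crossings vanish, and all braid relations hold.

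By the Matsumoto–Tits theorem [BB, Theorem 3.3.1], any two reduced words for a permutation are related by braid moves, and braid moves turn any non-reduced word into one with two equal adjacent letters.

For each $w\in\mathfrak S_r$, choose a dotless diagram $D_w:X_m\to X_{m'}$ in which no two strands cross twice and the $j$-th $E$ of the target is joined to the $w(j)$-th $E$ of the source. By induction on the number of crossings, every morphism $X_m\to X_{m'}$ has the form $\sum_w D_w\circ f_w$. Here $f_w$ is a polynomial in $y$ and the dots, which we regard as an element of $\mathrm{Pol}_r$.

**Leading terms.** The black crossings of $D_w$ spell a reduced word for $w$. The black strand starting at position $i$ passes through a crossing $\lambda$ exactly when it starts to the left of the red strand and ends to its right. In that case it does so once. Hence (H1) gives

$$
R(D_w\circ f)=\pm f\,c_w\tau_w+\text{shorter terms},\qquad
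c_w=\prod_{i>m,\ w^{-1}(i)\le m'}z_i=\frac{q_m}{\gcd\bigl(q_m,\,w(q_{m'})\bigr)}. \tag{4}
$$

If some $f_w$ is nonzero, taking such a $w$ of maximal length shows that $R(\sum_w D_w\circ f_w)\ne0$. So $R$ is injective.

Now let $a=\sum_w g_w\tau_w$ be a nonzero element of $I(m,m')$, and let $w$ have maximal length with $g_w\ne0$. The left coefficient of $\tau_w$ in $aq_{m'}$ is $g_w\,w(q_{m'})$. It is divisible by $q_m$, so $c_w$ divides $g_w$.

By (4), we can therefore cancel all terms of maximal length in $a$ by subtracting an element of the image of $R$. The difference still lies in $I(m,m')$. Surjectivity follows by induction on the maximal length. ∎

## 4. Morphisms in the tensor product

### 4.1. Two-term complexes

**Lemma 2.** *$\Upsilon$ is fully faithful on finite direct sums of copies of $P_r^+$ and $P_r^-$.*

*Proof.* Let $X=(M,N,\gamma)$. On $\operatorname{Hom}(P_r^+,X)=M$, the functor $\Upsilon$ is the identity. On $\operatorname{Hom}(P_r^-,X)=N$, for $r\ge1$, it is the map

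$$\gamma:N\to\{v\in M: z_rv=0\}=\operatorname{Hom}_{H_r}(\bar H_r,M).$$

For $X=P_r^+$ both sides vanish.

For $X=P_r^-$ we have $M=\bigoplus_w\tau_w\mathrm{Pol}_{r-1}$, and $\gamma$ is the inclusion of the summands with $w(r)=r$. It remains to show that $z_r$ kills no nonzero element $v=\sum_{w(r)\ne r}\tau_wf_w$. Take $w$ of maximal length with $f_w\ne0$. By (H1), the coefficient of $\tau_w$ in $z_rv$ is $z_{w^{-1}(r)}f_w$, which is nonzero in $\mathrm{Pol}_{r-1}$. ∎

Say that a complex $C=[P_r^+\xrightarrow{d}C^1]$, in cohomological degrees $0$ and $1$, has **type $m$** if $C^1$ is isomorphic to a finite sum of copies of $P_r^-$ and the sequence

$$0\to H_r\xrightarrow{\ \cdot q_m\ }H_r\xrightarrow{\ \Upsilon d\ }\Upsilon C^1\to0$$

is exact. Write $h^i$ for cohomology. We identify $h^0\Upsilon C=H_rq_m$ with $H_r$ using the generator $q_m$.

**Proposition 3.** *Let $C$ and $C'$ be complexes in $\mathcal B_r$ of types $m$ and $m'$.*

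1. *$\operatorname{Hom}_{D^b(\mathcal B)}(C,C'[i])$ vanishes for $i\ne0$. For $i=0$ it is the space of chain maps.*
2. *The rule $f\mapsto b=f^0(1)$ identifies chain maps with the elements $b\in H_r$ such that $q_mb\in H_rq_{m'}$.*
3. *The rule $f\mapsto a=h^0\Upsilon(f)$ identifies chain maps with $I(m,m')$. The elements $a$ and $b$ are related by*
$$q_mb=aq_{m'}. \tag{5}$$

*Proof.* Both complexes have projective terms, so we may compute in the homotopy category. Since $\operatorname{Hom}(P_r^-,P_r^+)=0$, there are no nonzero maps $C\to C'[-1]$ and no nonzero homotopies between maps $C\to C'$. Since $\Upsilon d'$ is onto, every map $P_r^+\to C'^1$ lifts through $d'$. So every map $C\to C'[1]$ is null-homotopic. This proves the first assertion.

By Lemma 2, chain maps $C\to C'$ are the same as chain maps

$$[H_r\to H_r/H_rq_m]\longrightarrow[H_r\to H_r/H_rq_{m'}].$$

This proves the second assertion.

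Equation (5) is the definition of $a$. As $q_m$ and $q_{m'}$ are not zero divisors, it gives a bijection between the admissible elements $b$ and $I(m,m')$. ∎

### 4.2. The complexes $Y_{n,m}$

**Lemma 4.** *$Y_{n,m}$ has type $m$.*

*Proof.* Fix $r$. The element $q_{i-1}=z_i\cdots z_r$ commutes with $\tau_i,\dots,\tau_{r-1}$, so $d_i(q_{i-1})=0$. For $i<r$, the element $q_{i+1}$ commutes with $\tau_i$, and (H2) gives

$$
d_i(q_i)=z_{i+1}\tau_i\,d_{i+1}(q_{i+1})=\tau_i\,d_{i+1}(q_i)+s_i\,d_{i+1}(q_{i+1})=s_i\,d_{i+1}(q_{i+1}).
$$

Since $d_r(q_r)=1$, it follows that $d_i(q_i)$ is the class of the unit $u=s_i\cdots s_{r-1}$. This unit satisfies $z_iu=uz_r$. Hence $d_i$ maps $H_rq_i$ onto $\bar H_r$, with kernel $H_rz_iq_i=H_rq_{i-1}$.

By descending induction on $m$, the map $(d_i)_{i>m}:H_r\to\bar H_r^{\,r-m}$ is onto with kernel $H_rq_m$. ∎

### 4.3. The action of $E$

**Lemma 5.** *We have $E(P_r^+)=[P_{r+1}^+\to P_{r+1}^-]$. For $r\ge1$, we have $E(P_r^-)\cong P_{r+1}^-$ in $D^b(\mathcal B)$.*

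*Proof.* The first claim is formula (2). For the second, put $L=E\bar H_r=H_{r+1}/H_{r+1}z_r$.

On second components, the differential of $E(P_r^-)$ is the surjection $H_r\to\bar H_r$, whose kernel is free on $z_r$. On first components, (3) shows that the differential is onto and that $\varphi$ maps $L$ isomorphically to its kernel. So $h^1E(P_r^-)=0$, and the element $z_r$ defines a morphism

$$P_{r+1}^-\to h^0E(P_r^-)$$

that is bijective on second components.

By (H2), the following equalities hold in $L$:

$$\gamma^0(z_r)=z_r\cdot z_r\tau_r=-z_rs_r=-s_rz_{r+1}=-\varphi(s_r).$$

So the first component of our morphism is $a\mapsto-\varphi(as_r)$. It is bijective, because right multiplication by $s_r$ is an isomorphism $\bar H_{r+1}\to L$. ∎

**Proposition 6.** *Let $T=E^n(P_m^+)$. The subcomplex $C=[T^0\to\ker(T^1\to T^2)]$ has type $m$, and its inclusion in $T$ is a quasi-isomorphism.*

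*Proof.* Put $r=n+m$. The complex $T$ lies in non-negative cohomological degrees, and $T^0=P_r^+$. Let $T^{>0}$ be the subcomplex formed by the remaining terms. We claim that

$$T^{>0}\cong(P_r^-)^{\oplus n}[-1]\quad\text{in }D^b(\mathcal B).$$

This is clear for $n=0$. For the inductive step, apply $E$ to $0\to T^{>0}\to T\to P_r^+\to0$ and keep the terms of positive cohomological degree. This gives an exact sequence of complexes

$$0\to E(T^{>0})\to(ET)^{>0}\to P_{r+1}^-[-1]\to0 .$$

By induction and Lemma 5, the cohomology of $(ET)^{>0}$ is concentrated in degree $1$, where it is an extension of $P_{r+1}^-$ by $(P_{r+1}^-)^{\oplus n}$. The extension splits because $P_{r+1}^-$ is projective. This proves the claim.

The claim says that $C^1\cong(P_r^-)^{\oplus n}$ and that $h^iT=0$ for $i\ge2$. So $C\to T$ is a quasi-isomorphism. Finally, iterating (3) gives a quasi-isomorphism

$$
H_r=E^n\Upsilon(P_m^+)\longrightarrow\Upsilon T,\qquad 1\mapsto z_r\cdots z_{m+1}=q_m. \tag{6}
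$$

Hence $C$ has type $m$. ∎

## 5. Proof of the theorem

**(a)** Any chain map $Y_{n,m}\to E^n(P_m^+)$ lands in the subcomplex $C$ of Proposition 6. Both $Y_{n,m}$ and $C$ have type $m$. By Proposition 3, there is a unique chain map in each direction with $b=1$, and these two maps are mutually inverse. Proposition 6 now gives (a).

**(b)** Let $Q=h^0\Upsilon:\mathcal T\to\mathcal A$. By (6), our identification $Q(Y_{n,m})=H_{n+m}=E^nH_0E^m$ is the one given by the morphism of bimodules $(\Upsilon,\varphi^{-1})$. So $Q$ commutes with both actions.

By Propositions 1 and 3 and Lemma 4, we have bijections

$$
\operatorname{Hom}_{\mathcal W[y]}(X_m,X_{m'})\xrightarrow[\ \sim\ ]{R}I(m,m')\xleftarrow[\ \sim\ ]{Q}\operatorname{Hom}_{\mathcal T}(Y_{r-m,m},Y_{r-m',m'}).
$$

Define $\Phi$ on objects by $E^n{\ast}E^m\mapsto Y_{n,m}$, and on morphisms by $Q\Phi=R$. This is a $k[y]$-linear isomorphism of categories. It commutes with both actions, because $Q$ and $R$ do and $Q$ is faithful.

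For $\lambda$, equation (5) reads $z_1b=z_1$, so $b=1$. For $\rho$ it reads $b=z_1=x_1-y$. Thus $\Phi$ is the functor of [ER, §6.2].

**(c)** The homogeneous components of a chain map are chain maps. By uniqueness, the map in (a) therefore equals its component of degree $0$. For the same reason, a morphism in $\mathcal T$ is homogeneous of degree $\delta$ whenever its element $b$ is.

Let $f:X_m\to X_{m'}$ have degree $\delta$. Then $R(f)$ has degree $\delta+2(m'-m)$, as one sees on generators. By (5), the element $b$ of $\Phi(f)$ has degree $\delta$.

**(d)** We first show that $\mathcal T$ generates $D^b(\mathcal B)$ as a thick subcategory. The thick subcategory it generates contains $Y_{0,r}=P_r^+$ and, for $r\geq1$, the complex $Y_{1,r-1}=[P_r^+\to P_r^-]$. So it contains $P_r^-$. It also contains $(0,H_{r-1},0)$, by the exact sequence

$$0\to P_r^+\xrightarrow{\ \cdot z_r\ }P_r^+\to P_r^-\to(0,H_{r-1},0)\to0 .$$

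By (H3), it then contains all objects $(M,0,0)$ and $(0,N,0)$. Every object $(M,N,\gamma)$ is an extension of two such objects, so $\mathcal T$ generates.

The rest is formal. We use two general facts about an additive category $\mathcal C$.

- For every stable $\infty$-category $\mathcal D$, restriction is an equivalence from exact functors $K^b(\mathcal C)\to\mathcal D$ to additive functors $\mathcal C\to\mathcal D$ [BCKW, Theorem 7.4.9].
- If $\mathcal C$ is idempotent complete, then so is $K^b(\mathcal C)$ [BS, Theorem 2.8].

Take $\mathcal C=\operatorname{add}\mathcal T$. By Proposition 3, $\operatorname{Hom}(C,C'[i])=0$ for $C,C'\in\mathcal C$ and $i\ne0$. So the ordinary category $\mathcal C$ is a full subcategory of the $\infty$-category $D^b(\mathcal B)$, and its inclusion extends to an exact functor $F:K^b(\mathcal C)\to D^b(\mathcal B)$.

The same vanishing shows that $F$ is fully faithful, by induction on the lengths of complexes. Its essential image is thick and contains $\mathcal T$, so $F$ is an equivalence.

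For either action, the exact functors $FE$ and $EF$ have the same restriction to $\mathcal C$, so they are canonically isomorphic. The compatibility of these isomorphisms with $x$, with $\tau$ and with each other can also be checked after restriction to $\mathcal C$. There it holds by the definition of the actions on $\mathcal T$. Hence $F$ is an equivalence of bimodules. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BCKW] U. Bunke, D.-C. Cisinski, D. Kasprowski and C. Winges, *Controlled objects in left-exact ∞-categories and the Novikov conjecture*, arXiv:1911.02338.

[BS] P. Balmer and M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001), 819–834.

[ER] M. Ebert and R. Rouquier, *Higher tensor product for $\mathfrak{sl}_2$ and Webster algebras*, arXiv preprint, November 2025.

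[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009), 309–347.

[M] M. McMillan, *A tensor 2-product of 2-representations of $\mathfrak{sl}_2^+$*, arXiv:2209.06782.

[R1] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012), 359–410.

[R2] R. Rouquier, unpublished work on tensor products of 2-representations, as described in [ER, §4] and [M, §1].

[W] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. 250 (2017), no. 1191.
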